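\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb K}
\newcommand{\En}{\mathcal E_n}
\newcommand{\Gn}{\mathcal G_n}
\numberwithin{equation}{section}

\title[Quadratic Gr\"obner bases for cycles: a short proof]
{Quadratic Gr\"obner Bases for Cut Ideals of Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Ohsugi recently proved that the cut ideal of a cycle has a quadratic Gr\"obner basis for an explicit weight order.
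We give a short and self-contained proof of this theorem, with the same weight and the same basis.
The initial monomials are read off from one identity whose summands are all nonnegative.
The standard monomials of every degree obey Ryser's greedy rule for $(0,1)$-matrices, and so they are determined by their images.
The proof needs no analysis of cubic fibers, no $S$-polynomials, and no prior knowledge that the ideal is generated by quadrics.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cut} of a finite simple graph $G$ is the set of all edges that join some set of vertices to its complement.
The algebraic relations among the cuts form a toric ideal $I_G$, the \emph{cut ideal} of Sturmfels and Sullivant \cite{SturmfelsSullivant2008}.
By a theorem of Engstr\"om \cite{Engstrom2011}, quadrics generate $I_G$ exactly when $G$ has no $K_4$-minor.
Shibata \cite{Shibata2015} obtained a quadratic Gr\"obner basis when $C_5$-minors are excluded as well, a hypothesis that fails for all cycles of length at least five.

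Cycles are of interest because their cut polytopes are the parity polytopes, and because ring graphs are assembled from cycles and trees.
Nagel and Petrovi\'c \cite{NagelPetrovic2009} stated that cut ideals of cycles and ring graphs have quadratic Gr\"obner bases, using work of Chifman and Petrovi\'c \cite{ChifmanPetrovic2007} on claw trees.
Sakamoto \cite{Sakamoto2021} found an error in the claw tree argument and gave quadratic Gr\"obner bases for cycles of length at most $7$.
The problem was settled for all lengths by Ohsugi \cite{Ohsugi2026}.
Our purpose is to simplify the proof of that result.

Fix $n\ge3$ and label the edges of the cycle $C_n$ by $[n]=\{1,\dots,n\}$.
Its cuts are then the members of the family $\En$ of subsets of $[n]$ of even cardinality.
For a field $\kk$, put $R_n=\kk[q_A:A\in\En]$.
Then $I_{C_n}=\ker\varphi_n$, where
\[
 \varphi_n:R_n\longrightarrow\kk[s_1,\dots,s_n,t_1,\dots,t_n],
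 \qquad
 \varphi_n(q_A)=\prod_{i\in A}s_i\prod_{i\notin A}t_i.
\]
Put $w_i=n-i+1$ and $N=w_1+\dots+w_n=n(n+1)/2$, and fix a real number $M>N$.
For $A\in\En$, define
\begin{equation}\label{eq:H}
 H(A)=\sum_{\substack{i,j\in A\\ i<j}}c_{ij},
 \qquad\text{where } c_{ij}=w_j(M-w_i)>0.
\end{equation}
The \emph{$H$-weight} of $q_{A_1}\cdots q_{A_d}$ is $H(A_1)+\dots+H(A_d)$.
Since $H\ge0$, we obtain a monomial order by comparing $H$-weights and breaking ties with an arbitrary monomial order.
Let $\prec$ be any order obtained in this way.
The choice $M=2N^2+1$ in the following statement gives \cite[Theorem~1.1]{Ohsugi2026}.

\begin{theorem}\label{thm:main}
Let $n\ge3$. With respect to $\prec$, the ideal $I_{C_n}$ has a Gr\"obner basis of quadratic binomials with squarefree initial monomials.
\end{theorem}

We recall the consequences drawn in \cite{Ohsugi2026}.

\begin{corollary}\label{cor:ring}
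Every connected ring graph with at least one edge has a cut ideal with a quadratic Gr\"obner basis.
\end{corollary}

\begin{corollary}\label{cor:parity}
The algebra $R_n/I_{C_n}$ is Koszul. The cut polytope of $C_n$, that is, the parity polytope, has a regular flag triangulation that is unimodular in the lattice spanned by its vertices.
\end{corollary}

The weight $H$, the notion of an even-sorted pair, and the use of prefix counts are all due to Ohsugi.
The proof in \cite{Ohsugi2026} finds the quadratic monomials of least weight by a two-stage minimization of an auxiliary weight, carried out in two parity cases.
It then treats cubic monomials in three cases, two of which are reconstructed from right to left by five-state transition tables.
It concludes with Buchberger's criterion and Engstr\"om's theorem.

We make two changes.
First, we write the difference of two weights as a single sum \eqref{eq:identity} of nonnegative terms.
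This is a polarized form of the computation in \cite[Proposition~3.2]{Ohsugi2026}, and it replaces both stages of the minimization and their equality cases.
Second, we observe that in an even-sorted pair, the prefix counts at $k$ decide which of the two sets receives $k$.
This is the rule in Ryser's construction of a $(0,1)$-matrix with given line sums \cite{Ryser1957}, \cite[Chapter~3]{Brualdi2006}.
It replaces the tables and works in all degrees at once.
We can therefore finish as in Sturmfels' treatment of ordinary sorting \cite[Theorem~14.2]{Sturmfels1996}, by showing that the irreducible monomials have distinct images.
The only outside fact used for Theorem~\ref{thm:main} is the division algorithm.

Section~\ref{sec:pairs} describes even-sorted pairs, and Section~\ref{sec:weight} shows that they have least weight.
Section~\ref{sec:normal} deals with monomials of arbitrary degree.
Theorem~\ref{thm:main} and its corollaries are deduced in Section~\ref{sec:GB}.

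\section{Even-sorted pairs and prefix counts}\label{sec:pairs}

A \emph{fiber} is the set of all monomials of $R_n$ with a given image under $\varphi_n$.
Write $\chi_A\in\{0,1\}^n$ for the indicator vector of $A$.
Then the fiber of $q_{A_1}\cdots q_{A_d}$ is specified by $d$ and $\chi_{A_1}+\dots+\chi_{A_d}$.
In particular, the fiber of $q_Aq_B$ is specified by $A\cap B$ and $A\triangle B$, and $q_A^2$ is alone in its fiber.

The following is \cite[Definition~2.1]{Ohsugi2026}, with its two cases merged.

\begin{definition}\label{def:sorted}
An ordered pair $(A,B)$ of members of $\En$ is \emph{even-sorted} if the elements of $A\triangle B$ other than the largest, read in increasing order, lie alternately in $A,B,A,\dots$.
This includes the case $A=B$.
The monomial $q_Aq_B$ is \emph{even-sorted} if $(A,B)$ or $(B,A)$ is.
\end{definition}

\begin{lemma}\label{lem:exists}
The fiber of any quadratic monomial $q_Uq_V$ contains exactly one even-sorted monomial.
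\end{lemma}

\begin{proof}
We may assume that $U\ne V$.
To form an even-sorted pair in this fiber, we must put $U\cap V$ into both sets and deal out the elements of $U\triangle V$ alternately, holding back the largest.
The two sets now have odd total size $|U|+|V|-1$, so exactly one of them has odd size.
Both sets become even if and only if that one receives the last element.
\end{proof}

For $A\in\En$ and $0\le k\le n$, put
\[
 F_k(A)=|A\cap\{1,\dots,k\}|,
 \qquad
 L(A)=\sum_{k=1}^nF_k(A).
\]
Note that $0\le L(A)\le N$.
Part (i) of the next lemma is implicit in \cite[Lemma~2.3]{Ohsugi2026}.

\begin{lemma}\label{lem:pair}
Let $(A,B)$ be even-sorted and let $k\in[n]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $F_k(A)\ge F_k(B)$ and $|A|-|B|\in\{0,2\}$. If $A\ne B$, then $L(A)>L(B)$.
\item If $k\in A\triangle B$, then $k\in A$ if and only if $F_k(A)>F_k(B)$.
\item If $q_Uq_V$ lies in the fiber of $q_Aq_B$ and $F_k(U)<F_k(A)$, then $F_k(U)\le F_k(B)$.
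\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A\ne B$.
Write $A\triangle B=\{p_1<\dots<p_{2m}\}$ and $\delta_k=F_k(A)-F_k(B)$.
The sequence $\delta_k$ starts at $\delta_0=0$, rises by one at each element of $A\setminus B$, falls by one at each element of $B\setminus A$, and is otherwise constant.
Hence
\[
 (\delta_{p_1},\dots,\delta_{p_{2m-1}})=(1,0,1,\dots,0,1),
 \qquad
 \delta_{p_{2m}}=
 \begin{cases}
 2,&p_{2m}\in A,\\
 0,&p_{2m}\in B.
 \end{cases}
\]
This gives (i) and (ii).
Part (iii) is clear when $\delta_k\le1$.
When $\delta_k=2$ we have $k\ge p_{2m}$, so the even sets $U$ and $A$ have the same elements greater than $k$.
Thus $F_k(U)\equiv F_k(A)\pmod2$, and $F_k(U)\le F_k(A)-2=F_k(B)$.
\end{proof}

\section{The weight of an even-sorted pair}\label{sec:weight}

\begin{proposition}\label{prop:weight}
Let $(A,B)$ be even-sorted, and let $q_Uq_V\ne q_Aq_B$ lie in the fiber of $q_Aq_B$. Then
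\[
 D:=H(U)+H(V)-H(A)-H(B)>0.
\]
\end{proposition}

\begin{proof}
Put $x=\chi_U-\chi_A$ and $y=\chi_U-\chi_B$, and let
\[
 X_k=\sum_{i\le k}x_i=F_k(U)-F_k(A),
 \qquad
 Y_k=\sum_{i\le k}y_i=F_k(U)-F_k(B),
 \qquad
 T=\sum_{k=1}^nY_k.
\]
The values of $H$ at $U,V,A,B$ are those of the quadratic form $\sum_{i<j}c_{ij}z_iz_j$ at $\chi_U$, $\chi_U-x-y$, $\chi_U-x$, $\chi_U-y$.
Hence
\[
 D=\sum_{i<j}c_{ij}(x_iy_j+x_jy_i)
  =\sum_{i,j=1}^n\bigl(Mw_{\max(i,j)}-w_iw_j\bigr)x_iy_j.
\]
In the last sum the diagonal terms vanish, because $A\cap B\subseteq U\subseteq A\cup B$ gives $x_iy_i=0$.
Since $w_i$ counts the $k\in[n]$ with $k\ge i$, we obtain
\begin{equation}\label{eq:identity}
 D=M\sum_{k=1}^nX_kY_k-\Bigl(\sum_{k=1}^nX_k\Bigr)\Bigl(\sum_{k=1}^nY_k\Bigr)
  =\sum_{k=1}^nX_k\,(MY_k-T).
\end{equation}

By symmetry we may assume that $L(U)\ge L(V)$.
The fiber has two distinct elements, so $A\ne B$, and Lemma~\ref{lem:pair}(i) yields
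$2L(U)\ge L(U)+L(V)=L(A)+L(B)>2L(B)$.
As $T=L(U)-L(B)$, it follows that $0<T\le N<M$.

If $X_k>0$, then $Y_k\ge X_k\ge1$ by Lemma~\ref{lem:pair}(i), so $MY_k-T>0$.
If $X_k<0$, then $Y_k\le0$ by Lemma~\ref{lem:pair}(iii), so $MY_k-T<0$.
Thus every summand in \eqref{eq:identity} with $X_k\ne0$ is positive.
There is at least one such summand, since $U\ne A$.
\end{proof}

\section{Uniqueness of the normal form in every degree}\label{sec:normal}

We call a monomial \emph{pairwise even-sorted} if all of its quadratic divisors are even-sorted.

\begin{theorem}\label{thm:unique}
No fiber contains two distinct pairwise even-sorted monomials.
\end{theorem}

\begin{proof}
Let $q_{A_1}\cdots q_{A_d}$ and $q_{B_1}\cdots q_{B_d}$ be pairwise even-sorted monomials in one fiber, each with its factors listed in weakly decreasing order of $L$.
By Lemma~\ref{lem:pair}(i), the ordered pairs $(A_a,A_b)$ and $(B_a,B_b)$ are even-sorted whenever $a<b$.
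By the same lemma, the integers $|A_1|/2,\dots,|A_d|/2$ are weakly decreasing and differ by at most one, and likewise for the $B_a$.
Such a sequence is determined by its sum, so $|A_a|=|B_a|$ for all $a$.

Suppose that the monomials differ, and let $k$ be the largest element of $\bigcup_a(A_a\triangle B_a)$.
For each $a$, the sets $A_a$ and $B_a$ have the same size and the same elements greater than $k$. Hence
\begin{equation}\label{eq:agree}
 F_k(A_a)=F_k(B_a)\qquad(1\le a\le d).
\end{equation}
Since $k$ lies in equally many of the $A_a$ and of the $B_a$, there are indices $a$ and $b$ with $k\in A_a\setminus B_a$ and $k\in B_b\setminus A_b$.
Exchanging the two monomials if necessary, we may assume that $a<b$.
Now $k\in A_a\setminus A_b$ and $k\in B_b\setminus B_a$, so Lemma~\ref{lem:pair}(ii) gives
\[
 F_k(A_a)>F_k(A_b)
 \qquad\text{and}\qquad
 F_k(B_a)\le F_k(B_b).
\]
This contradicts \eqref{eq:agree}.
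\end{proof}

\begin{remark}
The proof shows how to write down the matrix with rows $\chi_{A_1},\dots,\chi_{A_d}$ from its column sums.
Choose weakly decreasing even row sums that are as equal as possible, and fill in the columns from right to left.
By Lemma~\ref{lem:pair}(ii), the ones in column $k$ go to the rows with the largest remaining sums $F_k(A_a)$, with ties resolved in favor of the rows nearer the bottom.
This is Ryser's algorithm.
For example, $d=3$ and column sums $(2,1,2,2,1)$ give row sums $(4,2,2)$ and the monomial $q_{\{1,3,4,5\}}q_{\{1,3\}}q_{\{2,4\}}$.
\end{remark}

\section{The reduced Gr\"obner basis}\label{sec:GB}

For each quadratic monomial $q_Uq_V$ that is not even-sorted, form the binomial $q_Uq_V-q_Aq_B$, where $q_Aq_B$ is the even-sorted monomial in its fiber (Lemma~\ref{lem:exists}).
Let $\Gn\subset I_{C_n}$ be the set of these binomials.
It is the set used in \cite[Theorem~5.2]{Ohsugi2026}, and it is empty when $n=3$.

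\begin{theorem}\label{thm:GB}
The reduced Gr\"obner basis of $I_{C_n}$ with respect to $\prec$ is $\Gn$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weight}, the initial monomial of $q_Uq_V-q_Aq_B\in\Gn$ is $q_Uq_V$.
Hence the remainder $r$ of any $f\in I_{C_n}$ on division by $\Gn$ is a linear combination of pairwise even-sorted monomials.
By Theorem~\ref{thm:unique}, $\varphi_n$ sends these to distinct monomials.
Since $\varphi_n(r)=\varphi_n(f)=0$, we get $r=0$.
Thus every element of $I_{C_n}$ reduces to zero, and $\Gn$ is a Gr\"obner basis of $I_{C_n}$.
It is reduced because its initial monomials are distinct quadratic monomials that are not even-sorted, while its other monomials are even-sorted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:GB}. The initial monomials are squarefree because every $q_A^2$ is even-sorted.
\end{proof}

The corollaries follow as in \cite{Ohsugi2026}.

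\begin{proof}[Proof of Corollary~\ref{cor:ring}]
Connected ring graphs are built from trees and cycles by clique sums along vertices and edges \cite[Section~6]{NagelPetrovic2009}.
The existence of a quadratic Gr\"obner basis for the cut ideal is preserved by such sums \cite[Theorem~2.1]{SturmfelsSullivant2008}.
It holds for trees by \cite[Corollary~4.3]{NagelPetrovic2009}, a single edge being trivial, and for cycles by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
A standard graded algebra defined by a quadratic Gr\"obner basis is Koszul.
Moreover, $I_{C_n}$ is the homogeneous toric ideal of the vertex set $\{\chi_A:A\in\En\}$ of the parity polytope.
A squarefree initial ideal of such a toric ideal is the Stanley--Reisner ideal of a regular triangulation that is unimodular in the lattice spanned by the points \cite[Chapter~8]{Sturmfels1996}.
Here the initial ideal is generated in degree two, so the triangulation is flag.
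\end{proof}

\end{document}
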